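\documentclass{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\sem}{\setminus}
\newcommand{\lin}{\overline}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Independence of the Excursions of the Brownian Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, given the zero set of the two-parameter Brownian sheet, the absolute values of
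its excursions are independent, and the law of each one depends only on the set where it is
nonzero. We also prove that the zero set determines the signs of all excursions up to one
common factor $\pm1$.
\end{abstract}

\section{Introduction}

Given the zero set of a linear Brownian motion, its excursions are independent, and the law of each
excursion depends only on its own time interval. Dalang and Mountford \cite{DM} investigated how much
of this remains true with two parameters. Let $W$ be a real Brownian sheet on $T=(0,\infty)^2$, and
let $Z=\{z\in T:W(z)=0\}$. A connected component $B$ of $T\sem Z$ is called a bubble, and $W\one_B$
is called an excursion.

\begin{Question}\label{question}
Conditionally on $Z$, how do the excursions of $W$ depend on one another?
\end{Question}

It is proved in \cite{DM} that they are not independent, because $Z$ and the signs of all but
finitely many excursions determine the remaining signs. For additive Brownian motion, the same paper
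shows that one sign determines all the others. This leaves two things undecided for the sheet:
how much freedom the signs have, and whether there is any dependence other than through the signs. There is
a good deal of work on the geometry of bubbles, for example \cite{Ken,DW2,Kh,DM2}, but to our
knowledge neither point has been settled. We show that a single common sign accounts for all of the
dependence.

\begin{Theorem}\label{main}
There is a probability kernel $\mathbf n$ from open subsets of $T$ to continuous functions on $T$
such that, conditionally on $Z$, the functions $|W|\one_B$, where $B$ ranges over the bubbles, are
independent with laws $\mathbf n(B,\cdot)$. Moreover, $\xi=\sgn W(1,1)$ is a fair sign independent of
$|W|$, and the function $\xi\sgn W$ is a.s.\ determined by $Z$.
\end{Theorem}

In particular, the excursions are independent given $Z$ and the sign at one point. Theorem \ref{main}
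is deduced in the last section from two results. The first is a Markov property across the boundary
of one bubble.

\begin{Theorem}\label{markov}
Fix $x\in T$. Let $B$ be the bubble that contains $x$, and let $\sigma=\sgn W(x)$. Then $W\one_B$ and
$W\one_{T\sem B}$ are conditionally independent given $(B,\sigma)$, and the conditional law of
$W\one_{T\sem B}$ is Gaussian.
\end{Theorem}

For a deterministic domain, conditional independence of the inside and the outside given the boundary
values is called the sharp Markov property. It holds for rectangles and for many domains with fractal
boundary, and it fails for a triangle; see Dalang and Walsh \cite{DW1}. These results do not apply to a
bubble, whose boundary values are all zero and whose boundary depends on $W$. The general theory of
random domains (\cite{Roz,SS}) says that the outside is Gaussian given the field in an infinitesimal
neighborhood of $\lin B$. The difficulty is to show that the mean of this Gaussian field is a function
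of $(B,\sigma)$ alone.

We do this in two steps. First, $B$ can be discovered by asking questions whose answers cut the space of
paths into convex sets. From the Brascamp--Lieb inequality we infer that, given $(B,\sigma)$, the covariance of
$W$ is dominated by that of a Brownian sheet pinned to zero on $\pa B$. Second, we show that the
Cameron--Martin space of this pinned sheet splits into an inner part and an outer part, and that
neither part affects the mean in question.

The second result gives a formula for the relative sign of two points on a line.

\begin{Theorem}\label{signs}
Fix $t,s_1,s_2>0$. For $j=1,2$, let $d_j=\inf\{s>s_j:(s,t)\in Z\}$, and let $\eta_{j,n}$ be $1$ if
$[s_j,d_j]\times\{t+2^{-n}\}$ is disjoint from $Z$, and $-1$ otherwise. Then a.s.
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\eta_{1,n}\eta_{2,n}
=\sgn\big(W(s_1,t)W(s_2,t)\big)\,\frac2\pi\arcsin\sqrt{\frac{d_1\wedge d_2}{d_1\vee d_2}}\,.$$
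\end{Theorem}

Several of our tools come from elsewhere. The approximation of a random set by unions of dyadic squares
follows the treatment of local sets by Schramm and Sheffield \cite{SS}. Passing a log-concavity estimate
through finer and finer convex partitions is familiar from the localization method \cite{LS}.
Theorem \ref{split} is a spectral synthesis statement, of the kind that Hedberg \cite{Hed} proved for
isotropic Sobolev spaces, and the bounded test functions in Lemma \ref{synthesis} adapt a truncation
argument from optimal transport \cite{ST}. For comparison, the planar Gaussian free field has an
excursion decomposition in which the signs are independent \cite{ALS}.

We treat only two parameters and the level zero, and we do not obtain a closed formula for $\mathbf n$.

\section{Preliminary}

We set $W=0$ outside $T$. Closures and boundaries of bubbles are taken in $T$, and all $\sigma$-algebras
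are completed. A {\it chord} of an open set is a component of its intersection with a horizontal
or vertical line.

For $g\in L^2(T)$, let $Ig(s,t)=\int_0^s\int_0^tg$. The Cameron--Martin space of $W$ is $H=I(L^2(T))$.
For $f=Ig$ we write $Df=g$ and $\|f\|=\|g\|_{L^2}$. For $y=(s,t)\in T$, let $k_y=I\one_{(0,s]\times(0,t]}$, so that
$\langle f,k_y\rangle=f(y)$. For $h\in H$, let $W[h]$ be the Wiener integral of $Dh$. Then
$W[k_y]=W(y)$ and $\Var W[h]=\|h\|^2$. If $\phi\in H\sem\{0\}$, then
\begin{equation}\label{shift}
W=W^\circ+\theta\phi,
\end{equation}
where $\theta=W[\phi]/\|\phi\|^2$ is a nondegenerate normal variable that is independent of the field $W^\circ$.

For a set $F$, let $H^F=\{f\in H:f=0\text{ on }F\}$. Its orthogonal complement is the closed span of
$k_y$, $y\in F\cap T$. For an open set $V\subset T$, let $H_0(V)$ be the closure of $C_c^\infty(V)$ in $H$.
The elements of $H_0(V)$ vanish outside $V$.

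For $f\in H$, let $\pa_1f(s,t)=\int_0^tDf(s,t')\,dt'$. For a.e.\ $s$, this is a continuous function of $t$,
and it equals the partial derivative of $f$ in $s$ at $(s,t)$ for {\it every} $t$. This follows from the
Lebesgue differentiation theorem for the $L^2(0,\infty)$-valued function $s\mapsto Df(s,\cdot)$.

The next lemma is the inequality of Brascamp and Lieb \cite{BL}, in the case where the log-concave weight
is an indicator function.

\begin{Lemma}\label{BL}
Let $X$ be a Gaussian vector in $\R^d$, let $C$ be a convex Borel set with $\PP[X\in C]>0$, and let $\ell$ be
linear. Then $\Var(\ell(X)\mid X\in C)\le\Var\ell(X)$.
\end{Lemma}

\begin{Lemma}\label{both}
Almost surely, $W$ takes both signs in every neighborhood of every point of $Z$.
\end{Lemma}
{\bf Proof.} Otherwise the minimum or the maximum of $W$ over some compact rational rectangle in $T$ is $0$.
Apply (\ref{shift}) with $\phi\in C_c^\infty(T)$ equal to $1$ on the rectangle. This shows that the minimum and the
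maximum have no atoms. $\Box$

\vskip 3mm

Consequently every bubble is the interior of its closure, and so it is determined by its intersection with a
countable dense set. Likewise, the signs of $W$ on such a set determine $Z$ and $\sgn W$.

\begin{Lemma}\label{ergodic}
Fix $t>0$, and let $Y_n(s)=2^{n/2}(W(s,t+2^{-n})-W(s,t))$. Then $(Y_n)$ is a stationary ergodic sequence of
standard Brownian motions, which is independent of $W(\cdot,t)$. In particular, a.s., for every compact
interval $J\subset(0,\infty)$, there are infinitely many $n$ with $Y_n>0$ on $J$, and infinitely many $n$
with $Y_n<0$ on $J$. The same holds with the two coordinates exchanged.
\end{Lemma}
{\bf Proof.} The processes $\beta_j=2^{(j+1)/2}(W(\cdot,t+2^{-j})-W(\cdot,t+2^{-j-1}))$ are independent standard
Brownian motions, independent of $W(\cdot,t)$, and $Y_n=\sum_{j\ge n}2^{(n-j-1)/2}\beta_j$. So $(Y_n)$ is a
factor of an i.i.d.\ sequence. Now apply the ergodic theorem for each rational $J$. $\Box$

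\begin{Lemma}\label{equiv}
Let $J_1,\dots,J_r\subset T$ be disjoint compact oriented segments, each horizontal or vertical. Suppose
that the horizontal ones have disjoint projections on the first axis, and the vertical ones have disjoint
projections on the second axis. Then the law of $(W|_{J_1},\dots,W|_{J_r})$ is equivalent to the law of $r$
independent Brownian motions, with suitable variance parameters, started from independent standard normal values.
\end{Lemma}
{\bf Proof.} Let $y_i$ be the initial point of $J_i$. The increments of $W$ along $J_i$ form a Brownian motion
with some variance parameter $v_i>0$. For $(c_i,a_i)_{i\le r}\in\bigoplus_i(\R\oplus L^2(J_i))$, let
$$L(W)=\sum_{i=1}^r\Big(c_iW(y_i)+v_i^{-1/2}\int_{J_i}a_i\,dW\Big).$$
The integrals along two different parallel segments are uncorrelated. For perpendicular segments $J_i$ and
$J_j$, their covariance is the product of a bounded linear functional of $a_i$ and one of $a_j$. So the
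quadratic form $\Var L(W)$ is given by the identity plus an operator of finite rank.

If $\Var L(W)=0$, then $L(f)=\EE[L(W)W[f]]=0$ for all $f\in C_c^\infty(T)$. Such an $f$ can have any smooth
restriction to one segment and vanish on the others. So all $c_i$ and $a_i$ vanish. Thus the covariance operator is
injective, and hence invertible. The Feldman--H\'ajek theorem (see \cite{Bog}) gives the equivalence. $\Box$

\section{Functions that Vanish on the Boundary of a Bubble}

Until the end of the proof of Theorem \ref{markov}, we fix $x\in T$, let $B$ and $\sigma$ be as in that theorem,
and let $U=T\sem\lin B$.

\begin{Lemma}\label{lines}
Almost surely, the following hold for a.e.\ $s>0$, where $L_s=\{s\}\times(0,\infty)$.
\begin{enumerate}
\item[(i)] If $(s,q)\in T$ is an endpoint of a chord of $B$ in $L_s$, then there are $s_j>s$ with $s_j\to s$ and
$(s_j,q)\in\pa B$.
\item[(ii)] $\lin B\cap L_s$ is the closure of $B\cap L_s$ in $L_s$.
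\end{enumerate}
The same statements hold with the two coordinates exchanged.
\end{Lemma}
{\bf Proof.} By Fubini's theorem we may restrict to those $s$ for which the last conclusion of Lemma \ref{ergodic}
holds for the line $L_s$, and $W$ does not vanish on any interval of $L_s$. By symmetry assume that $\sigma=1$.

(i) Choose a point $(s,t)$ of the chord, and let $J$ be the closed interval with endpoints $t$ and $q$. For small
$h>0$ we have $(s+h,t)\in B$. There are arbitrarily small $h$ such that $W(s+h,\cdot)>W(s,\cdot)\ge0$ on $J$, and
then $(s+h,q)\in B$. There are also arbitrarily small $h$ such that $W(s+h,q)<0$, and then $(s+h,q)\notin B$.
Between two such points there is a point of $\pa B$.

(ii) For a rational open interval $J$, let $S_J=\{s':(\{s'\}\times J)\cap B=\emptyset\}$. Only countably many points
of $S_J$ are isolated in $S_J$ from the left or from the right. Discard these values of $s$ for every $J$, and
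also discard the first coordinate of $x$.

Suppose that $(s,t)$ lies in $\lin B$ but not in the closure of $B\cap L_s$. Then $s\in S_J$ for some $J\ni t$. Choose
$t_1<t<t_2$ in $J$ with $W(s,t_i)\ne0$. Then choose $s_1<s<s_2$ in $S_J$ so close to $s$ that $W$ has no zero on
$[s_1,s_2]\times\{t_1,t_2\}$, and $x\notin[s_1,s_2]\times[t_1,t_2]$. The vertical sides of this rectangle miss $B$.
Each horizontal side lies in the bubble of some $(s,t_i)$, which is not $B$. But $B$ is connected and has points both
inside and outside the rectangle. This is a contradiction. $\Box$

\vskip 3mm

The following lemma is deterministic.

\begin{Lemma}\label{synthesis}
Let $R$ be an open axis-parallel rectangle with compact closure in $T$, let $A\subset T$ be nonempty, connected and
relatively closed, and let $V=R\sem A$. Let $\K$ be the space of $g\in L^2(V)$ such that, for a.e.\ horizontal line and
a.e.\ vertical line, the integral of $g$ over each chord of $V$ in that line is $0$. Extend such $g$ by $0$ outside $V$.
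If $g\in\K$ and $Ig=0$ on $A$, then $Ig\in H_0(V)$.
\end{Lemma}
{\bf Proof.} The space $\K$ is closed, because a sequence that converges in $L^2(V)$ has a subsequence that converges
in $L^2$ on a.e.\ line. It contains $D(H_0(V))$. Let $N$ be the orthogonal complement of $D(H_0(V))$ in $\K$. We first
bound the dimension of $N$.

Let $g_0\in N$. Then $\pa_s\pa_tg_0=0$ in $V$ in the sense of distributions. Cover $V$ by countably many open
axis-parallel rectangles $R_i\subset V$. On $R_i$ we may write
$$g_0(s,t)=\alpha_i(s)-\beta_i(t)\quad\text{a.e.},$$
and this representation is unique up to adding one constant to both $\alpha_i$ and $\beta_i$. So on each nonempty
$R_i\cap R_j$ we have $\alpha_i-\alpha_j=\beta_i-\beta_j=c_{ij}$ for a constant $c_{ij}$. The cocycle $(c_{ij})$ defines
a class in the first \v Cech cohomology group $\check H^1(V;\R)$, and this class depends linearly on $g_0$.

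Suppose that the class is $0$. After adjusting the constants, we get measurable functions $\alpha$ and $\beta$ on $V$
with $g_0=\alpha-\beta$, such that $\alpha$ is constant on each chord in a.e.\ vertical line, and $\beta$ is constant on
each chord in a.e.\ horizontal line. They need not be integrable. However, $g_0\in L^1(V)$ and $\arctan$ is bounded, so
Fubini's theorem and $g_0\in\K$ give $\int_Vg_0\arctan\alpha=\int_Vg_0\arctan\beta=0$. Subtracting, we get
$$\int_V(\alpha-\beta)(\arctan\alpha-\arctan\beta)=0.$$
The integrand is positive wherever $\alpha\ne\beta$, so $g_0=0$. Thus $\dim N\le\dim\check H^1(V;\R)$.

By Alexander duality, $\dim\check H^1(V;\R)$ is one less than the number of components of the complement of $V$ in the
sphere. If $A\not\subset R$, this complement is connected. Then $N=\{0\}$, and the lemma follows.

If $A\subset R$, then $A$ is compact and $\dim N\le1$. Choose $\phi\in C_c^\infty(R)$ that equals $1$ near $A$. The first
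derivatives of $\phi$ vanish near $\pa V$, so $D\phi\in\K$. Let $g_1$ be the projection of $D\phi$ on $N$. Since
$Ig_1-\phi\in H_0(V)$, we have $Ig_1=1$ on $A$. So $g_1$ spans $N$, and $Ig=f+c\,Ig_1$ for some $f\in H_0(V)$ and $c\in\R$.
Evaluating at a point of $A$ gives $c=0$. $\Box$

\begin{Theorem}\label{split}
Almost surely, for every $f\in H^{\pa B}$,
\begin{equation}\label{split-eq}
f\one_B=I(\one_BDf)\qquad\text{and}\qquad f\one_U\in H_0(U).
\end{equation}
\end{Theorem}
{\bf Proof.} Assume that the conclusions of Lemma \ref{lines} hold, and let $f\in H^{\pa B}$. Take $s$ such that (i) holds
and $\pa_1f(s,\cdot)$ is the partial derivative of $f$ at every point of $L_s$. If $(s,q)\in T$ is an endpoint of a chord
of $B$ in $L_s$, then $f(s_j,q)=f(s,q)=0$, so $\pa_1f(s,q)=0$. Also $\pa_1f(s,0)=0$. Thus $Df(s,\cdot)$ has integral $0$ over
every bounded chord of $B$ in $L_s$. Summing over the chords, we get
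$$\int_0^t(\one_BDf)(s,t')\,dt'=\one_B(s,t)\,\pa_1f(s,t),\qquad t>0.$$
Now fix $t$ and integrate in $s$. The absolutely continuous function $f(\cdot,t)$ vanishes at the endpoints of the
horizontal chords of $B$, so we obtain the first formula in (\ref{split-eq}).

It follows that $u:=f\one_U=f-f\one_B$ belongs to $H^{\lin B}$. Choose $\chi_j\in C_c^\infty(0,\infty)$ with $0\le\chi_j\le1$,
$\chi_j=1$ on $[1/j,j]$, and $\sup_{j,s}|s\chi_j'(s)|<\infty$. By Hardy's inequality and dominated convergence, the operators of
multiplication by $\chi_j$ on the Cameron--Martin space of linear Brownian motion are uniformly bounded and tend strongly to the
identity. Since $H$ is the tensor square of that space, $u_j(s,t):=\chi_j(s)\chi_j(t)u(s,t)$ tends to $u$ in $H$.

Fix $j$. Let $R$ be a rectangle as in Lemma \ref{synthesis} that contains the support of $u_j$, and let $V=R\sem\lin B$.
For a.e.\ $s$, the continuous function $\pa_1u_j(s,\cdot)$ vanishes on $L_s\sem R$ and on $B\cap L_s$. By Lemma \ref{lines} (ii),
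it vanishes on all of $L_s\sem V$. So its derivative $Du_j(s,\cdot)$ vanishes a.e.\ on $L_s\sem V$, and has integral $0$ over
each chord of $V$ in $L_s$. The same is true on horizontal lines. Hence $Du_j\in\K$, and Lemma \ref{synthesis} with
$A=\lin B$ gives $u_j\in H_0(V)\subset H_0(U)$. Letting $j\to\infty$ finishes the proof. $\Box$

\section{Conditional Variances}

Let $\G$ be the $\sigma$-algebra generated by $\sigma$ and the events $\{y\in B\}$, $y\in T$. In this section we bound the
covariance of $W$ given $\G$. We begin by exploring $B$ along rays.

Let $Q=(x+\Q^2)\cap T$. Let $(z_i,e_i)$, $i\ge1$, be a sequence in which every pair with $z\in Q$ and
$e\in\{(\pm1,0),(0,\pm1)\}$ occurs infinitely often. Let $E_0=\{x\}$. Step $i$ is called {\it active} if $z_i\in E_{i-1}$.
In that case we set
\begin{gather*}
\tau_i=\inf\{u>0:W(z_i+ue_i)=0\},\qquad\zeta_i=z_i+\tau_ie_i,\\
E_i=E_{i-1}\cup\{z_i+ue_i:0\le u<\tau_i\}.
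\end{gather*}
Otherwise we set $\tau_i=0$ and $E_i=E_{i-1}$. Along each line $W$ is a Brownian motion. So a.s., at every active step,
$\zeta_i\in T$, and $W$ takes both signs on the ray immediately after $\zeta_i$.

Let $O_k=(\sigma,\tau_1,\dots,\tau_k)$. This vector is $\G$-measurable. Every point of $B\cap Q$ is joined to $x$ in $B$ by
finitely many horizontal and vertical segments with endpoints in $Q$, so $\bigcup_kE_k\cap Q=B\cap Q$. By Lemma \ref{both},
the $\sigma$-algebras $\G_k$ generated by $O_k$ increase to $\G$.

Fix $k$. For $\delta>0$, let $\G_{k,\delta}$ be generated by $O_k$ and the paths
$$w_i^\delta=(W(\zeta_i+ue_i),\ 0\le u\le\delta),$$
where $i$ ranges over the active steps with $i\le k$.

\begin{Lemma}\label{germ}
$\bigcap_{\delta>0}\G_{k,\delta}=\G_k$.
\end{Lemma}
{\bf Proof.} Almost surely, two active rays with the same endpoint lie on the same line and have the same direction.
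Indeed, $W$ has no zero in $Q$, and Brownian motion has no isolated zeros. Moreover, a.s.\ horizontal rays with different
endpoints have endpoints with different first coordinates, because for $t\ne t'$ the nondegenerate planar Brownian motion
$(W(\cdot,t),W(\cdot,t'))$ does not return to the origin. The analogous statement holds for vertical rays.

So, up to a null set, the probability space is covered by countably many events $\mathcal E\in\G_k$ of the following form.
We prescribe $\sigma$ and the set of active steps. We also prescribe oriented segments $J_1,\dots,J_r$ as in Lemma \ref{equiv},
with endpoints in $Q$, and a map $i\mapsto l(i)$ from the active steps onto $\{1,\dots,r\}$, such that $J_{l(i)}$ lies in
the ray $z_i+[0,\infty)e_i$ and has direction $e_i$. Finally we require that $\zeta_i$ is an interior point of $J_{l(i)}$.
On $\mathcal E$, the point $\zeta_i$ is the first zero of $W$ on $J_{l(i)}$.

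Let $Y$ be bounded and measurable for every $\G_{k,\delta}$. Let $\zeta$ be the vector of the first zeros of $W$ on
$J_1,\dots,J_r$, and let $w^\delta$ be the vector of the paths of duration $\delta$ that follow them. On $\mathcal E$ we have
$Y=\Psi_j(\zeta,w^{1/j})$ a.s.\ for some measurable functions $\Psi_j$. Put
$$Y^*=\limsup_{j\to\infty}\Psi_j(\zeta,w^{1/j})$$
when all $r$ first zeros exist and are interior points of their segments, and $Y^*=0$ otherwise. This is a function of
$(W|_{J_1},\dots,W|_{J_r})$. If these restrictions were independent Brownian motions, then by the strong Markov property and
Blumenthal's zero-one law in $\R^r$, $Y^*$ would a.s.\ be a function of $\zeta$. By Lemma \ref{equiv}, the same is true under
$\PP$. Since $Y=Y^*$ on $\mathcal E$, $Y\one_{\mathcal E}$ is $\G_k$-measurable. $\Box$

\vskip 3mm

Now run the same exploration with $\tau_i$ replaced, at each active step, by
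$$\tau_i^n=\min\{u\in\{2^{-n},2\cdot2^{-n},3\cdot2^{-n},\dots\}:\sigma W(z_i+ue_i)\le0\}.$$
The explored sets and the active steps are now defined using the $\tau_i^n$. Let $O_k^n=(\sigma,\tau_1^n,\dots,\tau_k^n)$.
This vector takes countably many values. Each value specifies the answers to finitely many questions of the form
``is $\pm W(y)>0$?''. So the event that $O_k^n$ takes a given value is a convex condition on finitely many values of $W$.

\begin{Lemma}\label{approx}
For every integrable $F$, $\EE[F\mid O_k^n]\to\EE[F\mid\G_k]$ in $L^1$ as $n\to\infty$.
\end{Lemma}
{\bf Proof.} Recall that $\sigma W$ takes negative values immediately after each $\zeta_i$, and that no $\zeta_i$ lies in $Q$.
By induction on the steps, a.s.\ the two explorations have the same active steps for all large $n$, and $\tau_i^n\to\tau_i$
from above. So $O_k^n\to O_k$ a.s. This proves the lemma for bounded continuous functions of $O_k$, and by density for all
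integrable $\G_k$-measurable $F$.

By linearity and density, it remains to treat the case that $|F|\le1$ and $\EE[F\mid\G_k]=0$. Fix $\delta>0$. On an active ray
$\sigma W>0$ before time $\tau_i$. So $\tau_i^n$ can be read from $O_k$ and $w_i^\delta$ if the step is active in both
explorations and $\tau_i^n\le\tau_i+\delta$. Hence $O_k^n$ agrees with a $\G_{k,\delta}$-measurable vector outside an event
whose probability tends to $0$. Let $G_n=\EE[F\mid O_k^n]$. Since $|G_n|\le1$, we get
$$\limsup_{n\to\infty}\EE[G_n^2]=\limsup_{n\to\infty}\EE[FG_n]\le\EE\big|\EE[F\mid\G_{k,\delta}]\big|.$$
As $\delta\to0$, the right-hand side tends to $0$ by backward martingale convergence and Lemma \ref{germ}. $\Box$

\vskip 3mm

On an enlarged probability space, let $W'$ be a conditionally independent copy of $W$ given $\G$. Then $W'$ is a
Brownian sheet that has the same $B$ and $\sigma$. Let $\Pi$ be the orthogonal projection of $H$ onto $H^{\pa B}$.

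\begin{Theorem}\label{variance}
For each fixed $h\in H$, a.s.
\begin{equation}\label{var-eq}
\EE\big[(W[h]-W'[h])^2\mid\G\big]\le2\|\Pi h\|^2.
\end{equation}
\end{Theorem}
{\bf Proof.} First let $h=\sum_ja_jk_{y_j}$ be a finite sum. By Lemma \ref{BL}, $\Var(W[h]\mid O_k^n)\le\|h\|^2$. Apply
Lemma \ref{approx} to $W[h]$ and $W[h]^2$, and then let $k\to\infty$. We get $\Var(W[h]\mid\G)\le\|h\|^2$, that is,
\begin{equation}\label{finite}
\EE\Big[\Big(\sum_ja_j(W(y_j)-W'(y_j))\Big)^2\,\Big|\,\G\Big]\le2\Big\|\sum_ja_jk_{y_j}\Big\|^2.
\end{equation}
Compute the left-hand side with a regular conditional law. Almost surely (\ref{finite}) holds for all rational $a_j$ and $y_j$.
By the continuity of the paths and Fatou's lemma, it then holds for all $a_j\in\R$ and $y_j\in T$ simultaneously.

Under the conditional law, $B$ is fixed and $W=W'=0$ on $\pa B$. So we may subtract from $h$ any finite combination of
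$k_y$, $y\in\pa B$, without changing the left-hand side. The infimum of the resulting right-hand sides is $2\|\Pi h\|^2$.
For general $h$, choose finite sums $h_j\to h$ so fast that $W[h_j]\to W[h]$ and $W'[h_j]\to W'[h]$ a.s., and use Fatou's
lemma again. $\Box$

\section{Conditional Laws}

The {\it cells} of generation $n$ are the closed dyadic squares of side $2^{-n}$ in $[0,n]^2$, together with the closure
of $[0,\infty)^2\sem[0,n]^2$. Let $A_n$ be the union of the cells of generation $n$ that meet $B$. Then $A_n$ is
$\G$-measurable and takes finitely many values. The sets $A_n$ decrease, and each compact subset of $U$ is disjoint from $A_n$
for large $n$.

Let $C$ be a union of cells of generation $n$. We have $A_n\subset C$ if and only if $x\in C$ and the component of $x$ in
$\{z\in C:W(z)\ne0\}$ meets none of the other cells, and in this case that component is $B$. So $\{A_n=C\}$ is determined by
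$W|_C$, and on this event so is $W\one_B$. Let $\A_n$ be the $\sigma$-algebra generated by $A_n$ and $W|_{A_n}$. It follows
that the $\A_n$ decrease, and that $B$, $\sigma$ and $W\one_B$ are measurable for $\A:=\bigcap_n\A_n$.

Let $P_C$ be the orthogonal projection onto $(H^C)^\perp$. The spaces $H^{A_n}$ increase, and the closure $H_\infty$ of their
union satisfies
\begin{equation}\label{sandwich}
H_0(U)\subset H_\infty\subset H^{\lin B}.
\end{equation}
The projections $P_{A_n}$ converge strongly to the projection $P$ onto $H_\infty^\perp$, and $P$ is $\G$-measurable. Put
$$m_n(y)=\EE[W(y)\mid\A_n],\qquad m(y)=\EE[W(y)\mid\A].$$

\begin{Lemma}\label{gauss}
On $\{A_n=C\}$ we have $m_n(y)=W[P_Ck_y]$. For $y_1,\dots,y_r\in T$, $a_1,\dots,a_r\in\R$ and $h=\sum_ja_jk_{y_j}$, a.s.
\begin{equation}\label{char}
\EE\big[e^{iW[h]}\mid\A\big]=\exp\Big(i\sum_ja_jm(y_j)-\frac12\|h-Ph\|^2\Big).
\end{equation}
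\end{Lemma}
{\bf Proof.} The variable $W[P_Ch]$ is a function of $W|_C$, and $W[h-P_Ch]$ is centered normal and independent of $W|_C$.
Since $\{A_n=C\}$ is determined by $W|_C$, this gives the first statement, and gives (\ref{char}) with $\A_n$, $m_n$ and $P_{A_n}$
in place of $\A$, $m$ and $P$. Let $n\to\infty$ and use backward martingale convergence. $\Box$

\begin{Theorem}\label{mean}
For each $y\in T$, $m(y)\one_{\{y\in U\}}$ is $\G$-measurable.
\end{Theorem}
{\bf Proof.} Let $f\in H^{\pa B}$. By Theorem \ref{split} and (\ref{sandwich}), $f\one_U\in H_\infty$. If $h\in H_\infty$, then
$h$ vanishes on the open set $B$, so $Dh=0$ a.e.\ on $B$. Since $D(f\one_B)=\one_BDf$, we see that $f\one_B\perp H_\infty$. Hence
$Pf=f\one_B$. For $y\in U$ this gives $\langle Pk_y,f\rangle=(Pf)(y)=0$. As $f\in H^{\pa B}$ was arbitrary,
\begin{equation}\label{zero}
\Pi Pk_y=0,\qquad y\in U.
\end{equation}

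Define $m_n'$ and $m'$ from the sheet $W'$ of Theorem \ref{variance}, which has the same sets $A_n$. Apply (\ref{var-eq}) to
$h=P_Ck_y$ on the event $\{A_n=C\}\in\G$, for each of the finitely many $C$. We get
$$\EE\big[(m_n(y)-m_n'(y))^2\mid\G\big]\le2\|\Pi P_{A_n}k_y\|^2.$$
By (\ref{zero}), the right-hand side tends to $0$ on $\{y\in U\}$. By Fatou's lemma, $m(y)=m'(y)$ a.s.\ on this event. Given $\G$,
these two variables are independent and have the same law. So this law is a point mass. $\Box$

\vskip 4mm

\no{\bf Proof of Theorem \ref{markov}.} Since $W=0$ on $\pa B$, we have $W\one_{T\sem B}=W\one_U$. Fix $y_1,\dots,y_r\in T$. The set
of $j$ with $y_j\in U$ is $\G$-measurable. On each event where this set is constant, apply (\ref{char}) to the corresponding
points. By Theorem \ref{mean}, the conditional law of $(W(y_j)\one_U(y_j))_{j\le r}$ given $\A$ is Gaussian and $\G$-measurable.
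Since $\G\subset\A$, the field $W\one_U$ is conditionally independent of $\A$ given $\G$. Finally, $W\one_B$ is
$\A$-measurable. $\Box$

\vskip 4mm

\no{\bf Proof of Theorem \ref{signs}.} Let $X=W(\cdot,t)$ and $\sigma_j=\sgn X(s_j)$, and let $Y_n$ be as in Lemma \ref{ergodic}.
Condition on $X$, which determines $\sigma_j$ and $d_j$ and is independent of $(Y_n)$. Fix $\delta\in(0,d_j-s_j)$. The functions
$W(\cdot,t+2^{-n})=X+2^{-n/2}Y_n$ tend to $X$ locally uniformly. So for large $n$ they have sign $\sigma_j$ on $[s_j,d_j-\delta]$.

Suppose that $n$ is large and that $Y_n$ has no zero in $[d_j-\delta,d_j]$. If $\sigma_jY_n(d_j)>0$, then $W(\cdot,t+2^{-n})$ has
sign $\sigma_j$ on all of $[s_j,d_j]$. If $\sigma_jY_n(d_j)<0$, then it has opposite signs at $s_j$ and $d_j$. In both cases
\begin{equation}\label{eta}
\eta_{j,n}=\sigma_j\sgn Y_n(d_j).
\end{equation}
By the ergodic theorem, the density of those $n$ for which $Y_n$ has a zero in $[d_j-\delta,d_j]$ is the probability that a Brownian
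motion has a zero there. This tends to $0$ with $\delta$. So (\ref{eta}) holds outside a set of $n$ of density $0$. By the ergodic
theorem again, the limit in the statement equals $\sigma_1\sigma_2\,\EE[\sgn(Y_1(d_1)Y_1(d_2))\mid X]$. Two centered jointly normal
variables with correlation $\varrho$ have sign correlation $\frac2\pi\arcsin\varrho$, and here
$\varrho=\sqrt{(d_1\wedge d_2)/(d_1\vee d_2)}$. $\Box$

\vskip 4mm

\no{\bf Proof of Theorem \ref{main}.} The variables $\eta_{j,n}$ in Theorem \ref{signs} are determined by $Z$, and the arcsine there
is positive. So $Z$ determines the relative sign of any two rational points on a horizontal line. By symmetry the same is true on
vertical lines. Any rational point is reached from $(1,1)$ by one horizontal and one vertical move, so $\xi\sgn W$ is a.s.\ determined
by $Z$. Since $-W$ has the law of $W$, $\xi$ is a fair sign independent of $|W|$.

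Let $x_1,x_2,\dots$ enumerate $\Q^2\cap T$. Let $B_j$ be the bubble of $x_j$, $\sigma_j=\sgn W(x_j)$, and $X_j=|W|\one_{B_j}$. Let
$\mathbf n_j(B_j,\cdot)$ be the conditional law of $X_j$ given $B_j$. By the symmetry $W\mapsto-W$, it is also the conditional law
given $(B_j,\sigma_j)$. By Theorem \ref{markov}, it is also the conditional law given the $\sigma$-algebra $\mathcal H_j$ generated by
$B_j$, $\sigma_j$ and $W\one_{T\sem B_j}$.

Let $\Sg$ be the $\sigma$-algebra generated by $Z$. Then $\Sg\subset\mathcal H_j$ for every $j$. Fix indices $j_1,\dots,j_r$, an
event $\mathcal E\in\Sg$ on which $B_{j_1},\dots,B_{j_r}$ are distinct, and bounded measurable functions $F_1,\dots,F_r$. For $l\ne p$,
both $\one_{\mathcal E}F_l(X_{j_l})$ and $\mathbf n_{j_l}(B_{j_l},F_l)$ are $\mathcal H_{j_p}$-measurable. Conditioning on
$\mathcal H_{j_1},\dots,\mathcal H_{j_r}$ in turn, we get
$$\EE\Big[\one_{\mathcal E}\prod_{l=1}^rF_l(X_{j_l})\Big]=\EE\Big[\one_{\mathcal E}\prod_{l=1}^r\mathbf n_{j_l}(B_{j_l},F_l)\Big].$$
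For a nonempty open set $V$, define $\mathbf n(V,\cdot)=\mathbf n_j(V,\cdot)$, where $j$ is the first index with $x_j\in V$. The last
formula says that, given $Z$, the functions $|W|\one_B$ are independent with laws $\mathbf n(B,\cdot)$. $\Box$

\vskip 3mm

We end with two consequences. The first shows that the independence in Theorem \ref{main} is not a degenerate one, in which the zero set
would determine the whole sheet.

\begin{Corollary}
Almost surely, for every bubble $B$, the measure $\mathbf n(B,\cdot)$ has no atoms.
\end{Corollary}
{\bf Proof.} By Theorem \ref{main}, it is enough to show that $\PP[|W(x)|=\Psi(Z)]=0$ for each rational $x\in T$ and each measurable
$\Psi$. Let $K\subset T$ be a closed disk with center $x$ and rational radius. Apply (\ref{shift}) with a smooth $\phi$ that is supported
in $K$ and has $\phi(x)=1$. On the event that $W$ has no zero in $K$, the set $Z$ is a function of $W^\circ$. Given $W^\circ$, the variable
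$W(x)=W^\circ(x)+\theta$ has a density. So $|W(x)|\ne\Psi(Z)$ a.s.\ on this event. Almost surely one of these countably many events
occurs. $\Box$

\vskip 3mm

The second is a restatement of Theorem \ref{main} as a recipe for rebuilding the sheet. For linear Brownian motion the corresponding recipe
uses one coin for each excursion, whereas here one coin serves for all of them.

\begin{Corollary}
Sample $Z$, and let $\varepsilon_B\in\{-1,1\}$ be the sign of the bubble $B$ relative to the bubble of $(1,1)$, computed from $Z$ by Theorem
\ref{signs}. Given $Z$, sample independently a fair sign $\xi$ and, for each bubble $B$, a function $X_B$ with law $\mathbf n(B,\cdot)$. Then
$\xi\sum_B\varepsilon_BX_B$ is a Brownian sheet whose zero set is $Z$.
\end{Corollary}

\begin{thebibliography}{99}

\bibitem{ALS} J. Aru, T. Lupu and A. Sep\'ulveda. Excursion decomposition of the 2D continuum Gaussian free field. Preprint, 2023.

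\bibitem{Bog} V. I. Bogachev. {\it Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities
for log concave functions, and with an application to the diffusion equation. {\it J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{DM} R. C. Dalang and T. Mountford. Non-independence of excursions of the Brownian sheet and of additive Brownian motion.
{\it Trans. Amer. Math. Soc.} 355 (2003), 967--985.

\bibitem{DM2} R. C. Dalang and T. Mountford. Hausdorff dimension of the boundary of bubbles of additive Brownian motion and of the
Brownian sheet. {\it Dissertationes Math.}, 2021.

\bibitem{DW1} R. C. Dalang and J. B. Walsh. The sharp Markov property of the Brownian sheet and related processes.
{\it Acta Math.} 168 (1992), 153--218.

\bibitem{DW2} R. C. Dalang and J. B. Walsh. The structure of a Brownian bubble. {\it Probab. Theory Related Fields} 96 (1993), 475--501.

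\bibitem{Hed} L. I. Hedberg. Spectral synthesis in Sobolev spaces, and uniqueness of solutions of the Dirichlet problem.
{\it Acta Math.} 147 (1981), 237--264.

\bibitem{Ken} W. S. Kendall. Contours of Brownian processes with several-dimensional times.
{\it Z. Wahrsch. Verw. Gebiete} 52 (1980), 267--276.

\bibitem{Kh} D. Khoshnevisan. On the distribution of bubbles of the Brownian sheet. {\it Ann. Probab.} 23 (1995), 786--805.

\bibitem{LS} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm.
{\it Random Structures Algorithms} 4 (1993), 359--412.

\bibitem{Roz} Yu. A. Rozanov. {\it Markov Random Fields}. Springer, 1982.

\bibitem{ST} W. Schachermayer and J. Teichmann. Characterization of optimal transport plans for the Monge--Kantorovich problem.
{\it Proc. Amer. Math. Soc.} 137 (2009), 519--529.

\bibitem{SS} O. Schramm and S. Sheffield. A contour line of the continuum Gaussian free field.
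{\it Probab. Theory Related Fields} 157 (2013), 47--80.

\end{thebibliography}

\end{document}
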